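\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Two positive solutions to a critical logarithmic equation]
{A short proof of the existence of two positive solutions to a critical elliptic equation with logarithmic perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Pan proved that, for suitable $\mu>0$, $\theta<0$, $\nu,\lambda\in\R$ and $q\in(2,2^*)$, the Dirichlet problem for
\[
-\Delta u=\mu|u|^{2^*-2}u+\nu|u|^{q-2}u+\lambda u+\theta u\log u^2
\]
in a bounded smooth domain of $\R^N$, $N\ge3$, has a positive least energy solution and a positive mountain pass solution. We give a short proof of their full result. We cut the Aubin--Talenti bubble at a fixed height instead of a fixed radius. The estimate of the mountain pass level then reduces to one convexity inequality, the same for every dimension and either sign of $\nu$. We also show that the growth condition used in this proof cannot be removed. In particular, for $N\ge6$ and $\nu\le0$, a case left open by He and Pan, a second positive solution need not exist.
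\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the positive solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\mu|u|^{p-2}u+\nu|u|^{q-2}u+\lambda u+\theta u\log u^2, & x\in\Omega,\\
u=0, & x\in\partial\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^N$ is a bounded smooth domain, $N\ge3$, $p:=2^*=\frac{2N}{N-2}$, $q\in(2,p)$, $\mu>0$, $\theta<0$ and $\nu,\lambda\in\R$. The critical power causes a loss of compactness, as in the Yamabe problem. The logarithmic term, familiar from the logarithmic Schr\"odinger equation, dominates near $u=0$ and produces solutions of negative energy.

For $\nu=\lambda=\theta=0$ there is no positive solution in a star-shaped domain, by Pohozaev's identity \cite{Po}. Br\'ezis and Nirenberg \cite{BN} discovered that lower order terms can restore existence. The logarithmic perturbation, with $\nu=0$, was studied by Deng, He, Pan and Zhong \cite{DHPZ}. For $\nu=0$, $N\ge4$ and suitable parameters, Hajaiej, Liu, Song and Zou \cite{HLSZ} and Hajaiej, Liu and Zou \cite{HLZ} found a local minimum solution and a least energy solution. It was conjectured in \cite{HLSZ}, for $N=4$, that there is also a mountain pass solution of positive energy. Zhang and Han \cite{ZH} proved this for a smaller set of parameters, and treated $N=3,5$ as well. He and Pan \cite{HP} proved the conjecture as part of a theorem on the general problem \eqref{P}. Our aim is to simplify the proof of that theorem.

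We need some notation. We write $\int$ for $\int_\Omega dx$, $\|u\|^2:=\int|\nabla u|^2$ and $s_+:=\max\{s,0\}$. Let $S$ be the best Sobolev constant, let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and put
\[
\Lambda:=\mu^{-\frac{N-2}{2}}S^{\frac N2}.
\]
For $s>0$ set
\[
G(s):=\frac{\nu}{q}s^q+\frac{\lambda}{2}s^2+\frac{\theta}{2}s^2(\log s^2-1),\qquad F(s):=\frac{\mu}{p}s^p+G(s).
\]
Extend $F$ and $G$ by zero to $s\le0$, and let $f:=F'$. The energy of \eqref{P} is the $C^1$ functional
\[
I(u):=\frac12\|u\|^2-\int F(u),\qquad u\in H^1_0(\Omega).
\]

Put $b:=\mu+p\nu_+/q$. The parameters are required to satisfy one of the conditions
\begin{gather}
0\le\lambda<\lambda_1\quad\text{and}\quad
\frac1N\Big(1-\frac{\lambda}{\lambda_1}\Big)^{\frac N2}b^{-\frac{N-2}{2}}S^{\frac N2}+\frac\theta2e^{-\frac{2\nu_+}{q\theta}}|\Omega|>0,\label{Ma}\\
\frac1Nb^{-\frac{N-2}{2}}S^{\frac N2}+\frac\theta2e^{-\frac{2\nu_+}{q\theta}-\frac\lambda\theta}|\Omega|>0.\label{Mb}
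\end{gather}
In the notation of \cite{HP}, these define the sets $M_1,M_2$ when $\nu\le0$, and $M_3,M_4$ when $\nu>0$. Fix one of the two conditions that holds. Let $\sigma:=\lambda$ if it is \eqref{Ma} and $\sigma:=0$ if it is \eqref{Mb}, and define
\begin{gather*}
a:=1-\frac{\sigma}{\lambda_1},\qquad \rho:=\Big(\frac ab\Big)^{\frac{N-2}{4}}S^{\frac N4},\qquad A:=\{u\in H_0^1(\Omega):\|u\|<\rho\},\\
c_\rho:=\inf_A I,\qquad c_\eta:=\inf\{I(u):I'(u)=0\}.
\end{gather*}

The first theorem combines Theorems 1.1 and 1.2 of \cite{HP}.

\begin{theorem}\label{T1}
Assume \eqref{Ma} or \eqref{Mb}. Then \eqref{P} has a positive solution $u_0\in A$ with $I(u_0)=c_\rho=c_\eta<0$. Thus $u_0$ is both a local minimum solution and a least energy solution.
\end{theorem}

Given such a solution $u_0$, let
\[
\Gamma:=\{\gamma\in C([0,1],H^1_0(\Omega)):\gamma(0)=u_0,\ I(\gamma(1))<I(u_0)\},\qquad
c_M:=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}I(\gamma(t)).
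\]

\begin{theorem}\label{T2}
Assume \eqref{Ma} or \eqref{Mb}, and suppose that
\begin{equation}\label{G}
\liminf_{s\to+\infty}\frac{G(s)}{s^{p-1}}\ge0.
\end{equation}
Then \eqref{P} has a positive solution $u$ with $I(u)=c_M>0$.
\end{theorem}

\begin{remark}\label{R1}
The leading term of $G$ at infinity is $\frac\nu qs^q$ if $\nu\ne0$, and $\frac\theta2s^2\log s^2$ if $\nu=0$. Also, $p-1>2$ if and only if $N\le5$. So \eqref{G} holds precisely in the following cases:
\begin{enumerate}
\item $3\le N\le5$, and either $\nu=0$, or $\nu<0$ and $q<2^*-1$;
\item $N\ge3$ and $\nu>0$.
\end{enumerate}
Since $q$ plays no role when $\nu=0$, Theorem \ref{T2} is exactly \cite[Theorem 1.4]{HP}.
\end{remark}

He and Pan ask in \cite[Remark 1.7]{HP} whether the mountain pass solution also exists when $N\ge6$ and $\nu\le0$. The next result shows that in general it does not, and that the same is true in every case excluded by \eqref{G}. It is a supplement, and is not used in the proofs of Theorems \ref{T1} and \ref{T2}.

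\begin{theorem}\label{T3}
Let $\Omega$ be a ball, and fix $\nu,q,\lambda$ and $\theta<0$ for which \eqref{G} fails. Then, for all sufficiently small $\mu>0$, condition \eqref{Mb} holds and \eqref{P} has exactly one positive solution.
\end{theorem}

Let us describe the proof and its relation to earlier work. The main difficulty is the strict inequality $c_M<c_\rho+\Lambda/N$. It is proved along a path that adds a bubble $U_\varepsilon$ to $u_0$, a scheme familiar from Tarantello \cite{Ta} and Ambrosetti, Br\'ezis and Cerami \cite{ABC}. In \cite{HP,ZH} the bubble is multiplied by a fixed cut-off function. The powers and the logarithm are then expanded around $u_0$, the maximum point on the path is bounded above and below, and the orders of several Lebesgue norms of the bubble are compared. These orders depend on $N$ and $q$.

We use instead the path $u_0+t(U_\varepsilon-k)_+$, $0\le t\le2$, where the height $k$ is a fixed fraction of the value of $u_0$ at the centre of the bubble. This has two effects. First, on the set $\{U_\varepsilon>k\}$ the solution $u_0$ gives back more than the truncation removes, so the path lies above $tU_\varepsilon+k$ there. By convexity, we gain a multiple of $\int_{\{U_\varepsilon>k\}}U_\varepsilon^{p-1}$. Second, the measure of this set is negligible compared with the gain. All other terms can therefore be discarded together, using only their size at infinity. No expansion of the logarithm and no $L^2$ or $L^q$ estimate of the bubble is needed. Localizing a bubble by subtracting a constant is a classical device, and so is the use of shrinking supports (for the latter see \cite{GR}). The point here is to fix the constant in terms of $u_0$.

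The rest of the proof uses standard tools. The bound on $\partial A$ is the computation of \cite{DHPZ,HP}, done once for all four parameter sets. The idea of proving $c_\eta=c_\rho$ by studying $t\mapsto I(tu)$ is due to \cite{HP}. We put it in the form of a concavity argument and apply it at the outset to all critical points. As a result there is no separate minimization for $c_\eta$, and a single compactness lemma of Br\'ezis--Nirenberg type gives both solutions. Theorem \ref{T3} rests on Pohozaev's identity on a superlevel set. A similar change at $N=6$ was found by Naito and Sato \cite{NS} for a non-homogeneous critical equation.

Section 2 contains the preliminary lemmas and the proof of Theorem \ref{T1}. The mountain pass level is estimated in Section 3. Theorems \ref{T2} and \ref{T3} are proved in Section 4.

\section{Preliminaries and the proof of Theorem \ref{T1}}

In this section and the next we assume \eqref{Ma} or \eqref{Mb}.

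\begin{lemma}\label{Lgeo}
We have $\alpha:=\inf_{\partial A}I>0$ and $-\infty<c_\rho<0$.
\end{lemma}

\begin{proof}
Put $d:=\lambda-\sigma+2\nu_+/q$. The concave function $y\mapsto yd+\theta y(\log y-1)$, $y>0$, has maximum $-\theta e^{-d/\theta}$. Together with $s^q\le s^2+s^p$, this gives
\[
F(s)\le\frac bps^p+\frac\sigma2s^2-\frac\theta2e^{-d/\theta},\qquad s\ge0.
\]
By the Poincar\'e and Sobolev inequalities, for $\|u\|=\rho$,
\[
I(u)\ge\frac a2\rho^2-\frac bpS^{-\frac p2}\rho^p+\frac\theta2e^{-d/\theta}|\Omega|
=\frac1Na^{\frac N2}b^{-\frac{N-2}2}S^{\frac N2}+\frac\theta2e^{-d/\theta}|\Omega|.
\]
The last expression is the positive number in \eqref{Ma} or \eqref{Mb}. Next, $c_\rho$ is finite because $I$ is bounded on bounded sets. It is negative because, for $0\le v\in H_0^1(\Omega)\setminus\{0\}$, we have $I(tv)=|\theta|t^2\log t\int v^2+O(t^2)$ as $t\to0^+$.
\end{proof}

\begin{lemma}\label{Lcrit}
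Every critical point $u$ of $I$ satisfies $I(u)\ge c_\rho$. If $u\neq0$, then $u\in C^2(\overline\Omega)$ and $u$ is a positive solution of \eqref{P}.
\end{lemma}

\begin{proof}
Testing $I'(u)=0$ with $\min\{u,0\}$ gives $u\ge0$. The function $f$ is locally H\"older continuous and $|f(s)|\le C(1+|s|^{p-1})$. For such $f$, every $H^1_0$ solution of $-\Delta u=f(u)$ lies in $C^2(\overline\Omega)$, by the Br\'ezis--Kato theorem and elliptic regularity \cite[Appendix B]{St}. Since $f'(s)\to+\infty$ both as $s\to0^+$ and as $s\to+\infty$, there is $L>0$ such that
\begin{equation}\label{mono}
s\mapsto f(s)+Ls\quad\text{is increasing on }[0,+\infty).
\end{equation}
So $-\Delta u+Lu\ge0$, and the strong maximum principle gives $u>0$ unless $u=0$.

The inequality $I(u)\ge c_\rho$ is trivial if $u\in A$. Suppose that $t_0:=\rho/\|u\|\le1$, and let $\psi(t):=I(tu)$. For a constant $C_u$ independent of $t>0$,
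\[
\frac{\psi'(t)}{t}=C_u-\mu t^{p-2}\int u^p-\nu t^{q-2}\int u^q+2|\theta|\log t\int u^2 .
\]
This is a concave function of the variable $t^{q-2}$, whatever the sign of $\nu$. It vanishes at $t=1$. It is positive at some $t_1\in(0,t_0)$, because $\psi(t_0)\ge\alpha>\psi(0)$. Hence $\psi'\ge0$ on $[t_1,1]$, and $I(u)=\psi(1)\ge\psi(t_0)>0>c_\rho$.
\end{proof}

\begin{lemma}\label{LPS}
If $I(u_n)\to c<c_\rho+\Lambda/N$ and $I'(u_n)\to0$, then $\{u_n\}$ has a subsequence converging in $H_0^1(\Omega)$.
\end{lemma}

\begin{proof}
The function $\frac1qsf(s)-F(s)$ is bounded below, since its leading term at $+\infty$ is $\mu(\frac1q-\frac1p)s^p$. Thus
\[
C+o(1)\|u_n\|\ge I(u_n)-\frac1q\langle I'(u_n),u_n\rangle\ge\Big(\frac12-\frac1q\Big)\|u_n\|^2-C,
\]
and $\{u_n\}$ is bounded. Along a subsequence, $u_n\to u$ weakly in $H_0^1(\Omega)$, strongly in $L^q(\Omega)$ and almost everywhere, and $\|u_n-u\|^2\to\ell$. Then $f(u_n)\rightharpoonup f(u)$ in $L^{p/(p-1)}(\Omega)$, so $I'(u)=0$.

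We have $\|u_n\|^2\to\|u\|^2+\ell$. Since $|G(s)|+|sG'(s)|\le C(1+|s|^q)$, the integrals of $G(u_n)$ and $u_nG'(u_n)$ converge to those of $G(u)$ and $uG'(u)$. The Br\'ezis--Lieb lemma \cite{BL} gives
\[
\mu\int(u_n)_+^p=\mu\int u_+^p+\beta_n+o(1),\qquad
\beta_n:=\mu\int|(u_n)_+-u_+|^p\le\mu S^{-\frac p2}\|u_n-u\|^p .
\]
From $\langle I'(u_n),u_n\rangle\to0=\langle I'(u),u\rangle$ we now get $\beta_n\to\ell$. Therefore
\[
c=I(u)+\frac\ell N\qquad\text{and}\qquad \ell\le\mu S^{-\frac p2}\ell^{\frac p2}.
\]
The first relation and Lemma \ref{Lcrit} give $\ell<\Lambda$. The second says that $\ell=0$ or $\ell\ge\Lambda$. So $\ell=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Ekeland's variational principle \cite{St} gives $u_n\in\overline A$ with $I(u_n)\to c_\rho$ and $I(v)\ge I(u_n)-\frac1n\|v-u_n\|$ for all $v\in\overline A$. By Lemma \ref{Lgeo}, $u_n\in A$ for large $n$, so $I'(u_n)\to0$. By Lemma \ref{LPS}, a subsequence converges to a critical point $u_0\in\overline A$ with $I(u_0)=c_\rho<0$. In particular $u_0\in A\setminus\{0\}$. Lemma \ref{Lcrit} shows that $u_0>0$ and that $c_\eta=c_\rho$.
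\end{proof}

\section{The energy estimate}

We may assume that $0\in\Omega$. The only facts we need about the Aubin--Talenti bubbles
\[
U_\varepsilon(x):=\Big(\frac{N(N-2)}{\mu}\Big)^{\frac{N-2}{4}}\Big(\frac{\varepsilon}{\varepsilon^2+|x|^2}\Big)^{\frac{N-2}{2}}
\]
are that $-\Delta U_\varepsilon=\mu U_\varepsilon^{p-1}$ in $\R^N$ and $\mu\int_{\R^N}U_\varepsilon^p=\Lambda$; see \cite{Au,Tal}.

\begin{lemma}\label{Lkey}
Assume \eqref{G}. Let $k:=u_0(0)/4$ and $V:=(U_\varepsilon-k)_+$. If $\varepsilon>0$ is small, then $V\in H_0^1(\Omega)$,
\[
I(u_0+2V)<c_\rho\qquad\text{and}\qquad\max_{0\le t\le2}I(u_0+tV)<c_\rho+\frac\Lambda N .
\]
\end{lemma}

\begin{proof}
Write $U=U_\varepsilon$, and set
\[
D:=\{U>k\},\qquad m_\varepsilon:=\int_DU^{p-1},\qquad\Lambda_\varepsilon:=\mu\int_DU^p\le\Lambda .
\]
The set $D$ is a ball centred at $0$ with radius of order $\sqrt\varepsilon$. So $|D|=O(\varepsilon^{N/2})$, while the substitution $x=\varepsilon y$ shows that $\varepsilon^{-(N-2)/2}m_\varepsilon\to\int_{\R^N}U_1^{p-1}\in(0,+\infty)$. Thus
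\begin{equation}\label{small}
m_\varepsilon\to0\qquad\text{and}\qquad|D|=o(m_\varepsilon)\qquad\text{as }\varepsilon\to0 .
\end{equation}
For small $\varepsilon$ we have $\overline D\subset\Omega$ and $3k\le u_0\le5k$ in $D$. Then $V\in H_0^1(\Omega)$, and testing the equation for $U$ with $V$ gives
\begin{equation}\label{grad}
\|V\|^2=\mu\int_DU^{p-1}V\le\Lambda_\varepsilon .
\end{equation}

Let $0\le t\le2$ and $w:=u_0+tV$. Since $\int\nabla u_0\cdot\nabla V=\int f(u_0)V$ and $w=u_0$ outside $D$,
\begin{equation}\label{id}
I(w)-c_\rho=\frac{t^2}2\|V\|^2-\frac\mu p\int_Dw^p+\int_DR,\qquad R:=F(u_0)+tf(u_0)V-G(w).
\end{equation}
In $D$ we have $w=tU+(u_0-tk)\ge tU+k$. By the convexity of $s^p$,
\begin{equation}\label{conv}
\frac\mu p\int_Dw^p\ge\frac{t^p}p\Lambda_\varepsilon+\mu kt^{p-1}m_\varepsilon .
\end{equation}

It remains to bound $R$. Condition \eqref{G} says that for every $\kappa>0$ there is $C_\kappa$ with $-G(s)\le\kappa s^{p-1}+C_\kappa$ for all $s\ge0$. In $D$ we have $u_0\le5k$, $V\le U$ and $w\le2U+3k\le5U$. Hence
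\[
R\le C+CU+\kappa(5U)^{p-1}+C_\kappa\qquad\text{in }D,
\]
with constants independent of $t$ and $\varepsilon$. Let $\delta:=2^{-p}\mu k$. Since $p-1>1$, a small choice of $\kappa$ gives $R\le\frac\delta2U^{p-1}+C'$ in $D$. By \eqref{small}, it follows that $\int_DR\le\delta m_\varepsilon$ for small $\varepsilon$, uniformly in $t$. Inserting this, \eqref{grad} and \eqref{conv} into \eqref{id}, we obtain
\begin{equation}\label{main}
I(u_0+tV)-c_\rho\le\varphi(t)\Lambda_\varepsilon-\mu k\big(t^{p-1}-2^{-p}\big)m_\varepsilon,\qquad\varphi(t):=\frac{t^2}2-\frac{t^p}p .
\end{equation}

The function $\varphi$ increases strictly on $[0,1]$ to its maximum $\varphi(1)=1/N$, and $\varphi(2)<0$ because $2^p>2p$. For $\frac12\le t\le2$, the right side of \eqref{main} is less than $\varphi(t)\Lambda_\varepsilon$. So it is less than $\Lambda/N$, and it is negative at $t=2$. For $0\le t\le\frac12$, it is at most $\varphi(\frac12)\Lambda+\delta m_\varepsilon$, which is less than $\Lambda/N$ for small $\varepsilon$.
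\end{proof}

\section{The proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
By Lemma \ref{Lkey}, the path $t\mapsto u_0+2tV$ belongs to $\Gamma$, and $c_M<c_\rho+\Lambda/N$. Every path in $\Gamma$ starts in $A$ and ends outside $A$, because its final energy is below $\inf_AI$. Hence it meets $\partial A$, and $c_M\ge\alpha>0$. On the other hand, $I\le c_\rho<0$ at both ends of every path in $\Gamma$. Under these conditions the mountain pass theorem without compactness assumption \cite[Theorems 2.8 and 2.9]{Wi} gives a sequence with $I(u_n)\to c_M$ and $I'(u_n)\to0$. By Lemma \ref{LPS}, a subsequence converges to a critical point $u$ with $I(u)=c_M>0$. By Lemma \ref{Lcrit}, $u$ is a positive solution of \eqref{P}.
\end{proof}

This completes the proof of the results of \cite{HP}. We turn to the supplement.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
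By Remark \ref{R1}, we have $\nu\le0$, and either $p\le3$, or $\nu<0$ and $q\ge p-1$. Since $b=\mu$, condition \eqref{Mb} holds for small $\mu$, and Theorem \ref{T1} gives one positive solution.

Fix $K\ge1$, independent of $\mu$, such that $(p-2)(\lambda+\theta\log K^2)+2|\theta|\le-1$. For small $\mu$ we have $f(K)<0$ and
\begin{equation}\label{dec}
s\Big(\frac{f(s)}s\Big)'=\mu(p-2)s^{p-2}+\nu(q-2)s^{q-2}+2\theta<0,\qquad0<s\le K .
\end{equation}
Let $Q(s):=p\big(F(s)-F(K)\big)-(s-K)f(s)$. Then $Q(K)=0$ and $Q'(K)=(p-1)f(K)<0$. For $s\ge K$,
\begin{align*}
Q''(s)&=(p-2)f'(s)-(s-K)f''(s)\\
&=\mu(p-1)(p-2)Ks^{p-3}+\nu(q-1)\big[(p-q)s^{q-2}+(q-2)Ks^{q-3}\big]\\
&\qquad+(p-2)(\lambda+2\theta+\theta\log s^2)+2|\theta|(1-K/s)\\
&\le\mu(p-1)(p-2)Ks^{p-3}-|\nu|(q-1)(p-q)s^{q-2}-1 .
\end{align*}
If $p\le3$, then $s^{p-3}\le1$. Otherwise $\nu<0$ and $s^{p-3}\le s^{q-2}$. In both cases, for small $\mu$ we have $Q''<0$ on $[K,+\infty)$, and hence $Q<0$ on $(K,+\infty)$.

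Let $u\in H_0^1(\Omega)$ be a positive solution of \eqref{P}. By Lemma \ref{Lcrit}, $u\in C^2(\overline\Omega)$. By \eqref{mono}, $f$ is the sum of a $C^1$ function and an increasing function. For such $f$, positive $C^2(\overline\Omega)$ solutions of the Dirichlet problem in a ball are radial and strictly decreasing, by the theorem of Gidas, Ni and Nirenberg \cite{GNN}. If $\max u>K$, then $B:=\{u>K\}$ is therefore a ball, of radius $r$ say. Pohozaev's identity \cite{Po} for the function $u-K$ in $B$ reads
\[
\frac{N-2}2\int_BQ(u)=\frac r2\int_{\partial B}|\nabla u|^2\ge0,
\]
which contradicts $Q(u)<0$ in $B$. So $u\le K$.

Consequently every positive solution of \eqref{P} is a bounded solution of $-\Delta u=\tilde f(u)$, where $\tilde f:=f$ on $[0,K]$ and $\tilde f(s):=s\big(f(K)/K+K-s\big)$ for $s\ge K$. The function $\tilde f$ is continuous and bounded above, and $\tilde f(s)/s$ is strictly decreasing on $(0,+\infty)$ by \eqref{dec}. For such a nonlinearity the Dirichlet problem has at most one bounded positive solution, by the theorem of Br\'ezis and Oswald \cite[Theorem 1]{BO}.
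\end{proof}

\end{document}
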